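\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{lmodern,fullpage,microtype}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\tH}{\mathsf{H}}
\newcommand{\tR}{\mathsf{R}}

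\title{A short proof of the quiver Hecke presentation\\
of the Hecke algebra of $G(r,p,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rostam proved that a suitably normalised Brundan--Kleshchev isomorphism
intertwines the shift automorphisms of an Ariki--Koike algebra and of a
cyclotomic quiver Hecke algebra. He deduced a graded presentation of the Hecke
algebra of $G(r,p,n)$. We give a short proof of both results, including the
construction of the isomorphism. The proof works directly with the cyclotomic
algebras and uses no basis theorem and no completion. One computation accounts
for the braid relations on both sides.
\end{abstract}

\section*{Introduction}

With $34$ exceptions, every irreducible complex reflection group belongs to the
series $G(r,p,n)$, where $p$ divides $r$. Hecke algebras were attached to these
groups by Ariki and Koike \cite{ArKo} for $p=1$ and by Ariki \cite{Ar} in
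general. Brou\'e, Malle and Rouquier \cite{BMR} then described them in terms of
braid groups. For suitable parameters, the Hecke algebra $\cH_{p,n}$ of
$G(r,p,n)$ consists of the points of an Ariki--Koike algebra $\cH$ that are fixed
by a \emph{shift automorphism} $\widetilde\sigma$.

The quiver Hecke algebras of Khovanov and Lauda \cite{KhLa} and Rouquier
\cite{Rou} are graded. Brundan and Kleshchev \cite{BrKl} and Rouquier \cite{Rou}
found that $\cH$ is isomorphic to one of their cyclotomic quotients $\cR$. The
algebra $\cR$ has a shift automorphism $\sigma$ of its own, and Rostam \cite{Ro}
obtained the two results that we reprove here.
\begin{itemize}
\item With the normalisation of Stroppel and Webster \cite{StWe}, the isomorphism
$f:\cH\to\cR$ satisfies $\sigma^{-1}\circ f=f\circ\widetilde\sigma$. This is the
main theorem of \cite{Ro} (Theorem~4.14 there, Theorem~\ref{thm:main} below).
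\item The algebra $\cH_{p,n}$ is presented by the quiver Hecke relations, with
idempotents indexed by $\sigma$-orbits (Corollary~4.16 there,
Corollary~\ref{cor:main} below).
\end{itemize}

Nearly all the work behind the first result lies in showing that the formulas for
$f$ define an isomorphism. For this, \cite{Ro} relies on the calculations of
\cite{BrKl}, where the braid relations are checked case by case in each
direction. Later proofs pass through affine algebras. Following Rouquier, Webster
\cite{We} completes the two affine algebras and compares their faithful
polynomial representations. The short proof of Kong and Li \cite{KoLi} is the
closest to ours. Starting from the Bernstein basis and Lusztig's intertwiners
\cite{Lu}, they construct bases and presentations of a localised affine algebra.
They then identify its cyclotomic quotient with $\cR$ and with a block of $\cH$,
by two separate arguments that use finiteness results from \cite{BrKl}.

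We need neither the affine algebras nor their bases. We write $\cH$ and $\cR$ with
the same four relations, for two choices of structure functions, so that each
step is done only once. We show that both algebras can be presented over the same
ring of coefficients, and $f$ becomes a change of generators. The main point is
that \emph{each relation involves at most two crossing generators}. It can
therefore be tested in a skew group ring, where all we need is the linear
independence of at most six elements. For the second result, a single module
replaces the basis theorem and the averaging argument of \cite[\S2.3]{Ro}.

Several ingredients are not new. The operators of Lemma~\ref{lem:model} are those
of the usual polynomial representations, and comparing them is Rouquier's idea.
Their expansion in intertwiners appears in \cite{KoLi} in the quiver Hecke case.
Uniform relations of the kind we use occur in the theory of quantum wreath
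products \cite{LNX,LaMi,Mi}; in particular, Minets \cite{Mi} relates their basis
theorems to the associative Yang--Baxter equation, which is \eqref{eq:YB} below.
The module used for the fixed points is modelled on smash products \cite{CoMo}.
A related descent theorem for algebras of operators is proved by Li \cite{Li}.

The paper is organised as follows. Section~\ref{sec:hecke} defines the Hecke
algebras. Section~\ref{sec:klr} defines $\cR$ and presents its fixed point
subalgebra. Section~\ref{sec:BK} constructs $f$, and corrects a sign in the
formula of \cite{Ro} (Remark~\ref{rem:sign}). Section~\ref{sec:main} deduces the
two results. The appendix proves Ariki's description of $\cH_{p,n}$, which is
needed only for the second one. The only fact about these algebras that we quote
without proof is the elementary \eqref{eq:JM}.

\paragraph*{Notation} Fix $n\geq2$, a field $F$, an element
$q\in F\setminus\{0,1\}$ and a primitive $p$th root of unity $\zeta\in F$. Let $V$
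be the subgroup of $F^\times$ generated by $q$ and $\zeta$. Let
$\Lambda=(\Lambda_v)_{v\in V}$ be a family of non-negative integers with finite
sum $r\geq 1$, such that $\Lambda_{\zeta v}=\Lambda_v$ for all $v$. This is the
setting of \cite[\S4.2]{Ro}, where $\zeta^jq^i\in V$ is written $(i,j)$. We put
\[
\chi(Z)\coloneqq\prod_{v\in V}(Z-v)^{\Lambda_v}.
\]
Grouping the factors by cosets of $\langle\zeta\rangle$ gives
$\chi(Z)=\overline\chi(Z^p)$ for a polynomial $\overline\chi$. We write $s_a$ for
the transposition $(a,a+1)\in\Sn$. The symbol $[\mathsf{C}]$ is $1$ if the
condition $\mathsf C$ holds and $0$ otherwise.

\section{The Hecke algebra of \texorpdfstring{$G(r,p,n)$}{G(r,p,n)}}
\label{sec:hecke}

\subsection{The Ariki--Koike algebra}

\begin{definition}[\cite{ArKo}]
The $F$-algebra $\cH=\cH_n^\Lambda(q,\zeta)$ has generators $S,T_1,\dots,T_{n-1}$.
Its relations are
\[
\chi(S)=0,\qquad (T_a+1)(T_a-q)=0,\qquad ST_1ST_1=T_1ST_1S,\qquad
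ST_a=T_aS\quad(a>1),
\]
and the \emph{braid relations} $T_aT_{a+1}T_a=T_{a+1}T_aT_{a+1}$ and
$T_aT_b=T_bT_a$ for $|a-b|>1$.
\end{definition}

Put $X_1\coloneqq S$ and $X_{a+1}\coloneqq q^{-1}T_aX_aT_a$. By
\cite[Lemma 3.3]{ArKo},
\begin{equation}\label{eq:JM}
X_aX_b=X_bX_a\quad\text{for all }a,b,\qquad
T_aX_b=X_bT_a\quad\text{for }b\neq a,a+1.
\end{equation}
As $\chi(\zeta Z)=\chi(Z)$, the rules $S\mapsto\zeta S$ and $T_a\mapsto T_a$ define
an automorphism $\widetilde\sigma$ of $\cH$.

\subsection{The subalgebra of type \texorpdfstring{$G(r,p,n)$}{G(r,p,n)}}

We use the presentation of \cite{BMR,Ro}.

\begin{definition}
The $F$-algebra $\cH_{p,n}=\cH_{p,n}^\Lambda(q)$ has generators
$s,t_1',t_1,\dots,t_{n-1}$. With $z\coloneqq t_1't_1$, its relations are:
\begin{enumerate}
\item[(i)] $\overline\chi(s)=0$, and $t_1',t_1,\dots,t_{n-1}$ are roots of
$(Z+1)(Z-q)$;
\item[(ii)] both $(t_1,t_2,\dots,t_{n-1})$ and $(t_1',t_2,\dots,t_{n-1})$ satisfy
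the braid relations;
\item[(iii)] $s$ commutes with $z,t_2,\dots,t_{n-1}$;
\item[(iv)] $(zt_2)^2=(t_2z)^2$, if $n\geq3$;
\item[(v)] $st_1't_1t_1'\cdots=t_1st_1't_1\cdots$, with $p+1$ factors on each side.
\end{enumerate}
\end{definition}

The next statement is \cite[Proposition 1.6]{Ar}, up to the change of presentation
made in \cite[Appendix A]{Ro}. A direct proof is given in Appendix~\ref{sec:app}.

\begin{theorem}\label{thm:ariki}
The rules $s\mapsto S^p$, $t_1'\mapsto S^{-1}T_1S$ and $t_a\mapsto T_a$ define an
isomorphism $\phi$ from $\cH_{p,n}$ onto the fixed point subalgebra
$\cH^{\widetilde\sigma}$.
\end{theorem}

\section{Cyclotomic quiver Hecke algebras}
\label{sec:klr}

\subsection{Definition}

Let $\Gamma$ be the quiver on $V$ with arrows $v\to qv$. For $v,v'\in V$, put
\[
\rho_{v,v'}(y,y')\coloneqq[v\neq v']\,(y-y')^{[v=qv']}\,(y'-y)^{[v'=qv]}.
\]

\begin{definition}
Let $\Omega\subseteq V^n$ be finite and stable under $\Sn$. The $F$-algebra
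$\cR_\Omega$ is generated by orthogonal idempotents $e(\bk)$, $\bk\in\Omega$, with
sum $1$, by elements $y_1,\dots,y_n$ that commute with each other and with the
$e(\bk)$, and by $\psi_1,\dots,\psi_{n-1}$. The remaining relations are
\begin{subequations}\label{eq:KLR}
\begin{align}
\psi_ae(\bk)&=e(s_a\bk)\psi_a,\label{eq:Ke}\\
(\psi_ay_b-y_{s_a(b)}\psi_a)e(\bk)&=[k_a=k_{a+1}]\,\big([b=a+1]-[b=a]\big)e(\bk),
\label{eq:Ky}\\
\psi_a^2e(\bk)&=\rho_{k_a,k_{a+1}}(y_a,y_{a+1})e(\bk),\label{eq:K2}\\
\psi_a\psi_b&=\psi_b\psi_a\qquad(|a-b|>1),\label{eq:Kfar}\\
(\psi_a\psi_{a+1}\psi_a-\psi_{a+1}\psi_a\psi_{a+1})e(\bk)&=\varepsilon_a(\bk)e(\bk),
\label{eq:K3}\\
y_1^{\Lambda_{k_1}}e(\bk)&=0,\label{eq:Kcyc}
\end{align}
\end{subequations}
where $\varepsilon_a(\bk)$ is the polynomial
\[
\varepsilon_a(\bk)\coloneqq[k_a=k_{a+2}]\,
\frac{\rho_{k_a,k_{a+1}}(y_a,y_{a+1})-\rho_{k_a,k_{a+1}}(y_{a+2},y_{a+1})}
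{y_{a+2}-y_a}.
\]
\end{definition}

When $k_a=k_{a+2}$ and $k_a\to k_{a+1}$, $k_a\leftarrow k_{a+1}$ or
$k_a\leftrightarrows k_{a+1}$, this polynomial is respectively $1$, $-1$ or
$y_a+y_{a+2}-2y_{a+1}$. Otherwise it is $0$. So these are the relations of
\cite{BrKl,Ro}.

The sum of the $e(\bk)$ over an $\Sn$-orbit is central, so $\cR_\Omega$ is the
direct sum of the algebras attached to the orbits in $\Omega$. We write
$\cR=\cR_n^\Lambda(\Gamma)$ for the direct sum over all orbits in $V^n$. It is
graded: $e(\bk)$ has degree $0$, $y_a$ has degree $2$, and $\psi_ae(\bk)$ has degree
$[k_a=qk_{a+1}]+[k_{a+1}=qk_a]-2[k_a=k_{a+1}]$.

\subsection{Fixed point subalgebra}

The coefficients in \eqref{eq:KLR} depend on $\bk$ only through the ratios
$k_a/k_b$ and the integer $\Lambda_{k_1}$. They do not change when $\bk$ is replaced
by $\zeta\bk=(\zeta k_1,\dots,\zeta k_n)$. Hence
\[
\sigma(e(\bk))\coloneqq e(\zeta\bk),\qquad\sigma(y_a)\coloneqq y_a,\qquad
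\sigma(\psi_a)\coloneqq\psi_a
\]
defines a homogeneous automorphism $\sigma$ of $\cR$.

Suppose that $\Omega$ is also stable under $\zeta$. For the same reason, the
definition of $\cR_\Omega$ still makes sense when the idempotents are indexed by
the $\langle\zeta\rangle$-orbits $\gamma\subseteq\Omega$. We call the resulting
algebra $\cB_\Omega$.

\begin{theorem}\label{thm:fixed}
The map $\iota:\cB_\Omega\to\cR_\Omega^\sigma$ that fixes $y_a$ and $\psi_a$ and
sends $e(\gamma)$ to $\sum_{\bk\in\gamma}e(\bk)$ is an isomorphism.
\end{theorem}

\begin{proof}
Summing the relations over $\bk\in\gamma$ shows that $\iota$ is well defined.

Let $h\in\cR_\Omega^\sigma$ and $\bk\in\gamma$. Moving idempotents to the right, we
can write $he(\bk)=ue(\bk)$, where $u$ is a non-commutative polynomial in the $y_a$
and $\psi_a$. Applying powers of $\sigma$ gives $he(\bk')=ue(\bk')$ for all
$\bk'\in\gamma$, so $h\,\iota(e(\gamma))=\iota(ue(\gamma))$. Summing over $\gamma$
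shows that $\iota$ is onto.

For $\bk\in\gamma$, let $M_{\bk}$ be a copy of $e(\gamma)\cB_\Omega$, and put
$M\coloneqq\bigoplus_{\bk\in\Omega}M_{\bk}$. Let $e(\bk)$ act as the projection onto
$M_{\bk}$. Let $y_a:M_{\bk}\to M_{\bk}$ and $\psi_a:M_{\bk}\to M_{s_a\bk}$ act by left
multiplication. The relations on the $e(\bk)$ and $y_a$, and \eqref{eq:Ke}, clearly
hold. In each of the others, all non-zero terms send $M_{\bk}$ to the same summand,
so the relation follows from its counterpart in $\cB_\Omega$. Thus $M$ is an
$\cR_\Omega$-module. The sum map $\Sigma:M\to\cB_\Omega$ is onto, and
$\Sigma(\iota(b)m)=b\,\Sigma(m)$, as one sees on generators $b$. So $\iota(b)=0$
implies $b\cB_\Omega=0$, that is, $b=0$.
\end{proof}

\section{The isomorphism of Brundan and Kleshchev}
\label{sec:BK}

\subsection{Statement}

For $\bk\in V^n$, $1\leq a<n$ and $\lambda\coloneqq k_a/k_{a+1}$, define the rational
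functions
\begin{equation}\label{eq:PQ}
\begin{aligned}
P_a(\bk)&\coloneqq\begin{cases}
1&\text{if }\lambda=1,\\
(1-q)\Big(1-\lambda\dfrac{1-y_a}{1-y_{a+1}}\Big)^{-1}&\text{otherwise,}
\end{cases}\\
Q_a(\bk)&\coloneqq\begin{cases}
1-q+qy_{a+1}-y_a&\text{if }\lambda=1,\\
(1-P_a(\bk))/(y_a-y_{a+1})&\text{if }\lambda=q,\\
1-P_a(\bk)&\text{otherwise.}
\end{cases}
\end{aligned}
\end{equation}
We shall see that they are regular at $y=0$, so they can be evaluated at commuting
nilpotent elements.

\begin{theorem}\label{thm:BK}
In $\cR$, almost all $e(\bk)$ vanish and the $y_a$ are nilpotent. There is an
algebra isomorphism $f:\cH\to\cR$ with
\[
f(X_a)=\sum_{\bk}k_a(1-y_a)e(\bk),\qquad
f(T_a)=\sum_{\bk}\big(\psi_aQ_a(\bk)-P_a(\bk)\big)e(\bk).
\]
\end{theorem}

The proof makes no use of $\zeta$. It applies to any weight on any union $V$ of
$\langle q\rangle$-cosets in $F^\times$.

\subsection{A common set of relations}

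Put $\chi_1\coloneqq\chi$ and
$\chi_{a+1}(Z)\coloneqq\chi_a(Z)\chi_a(qZ)\chi_a(q^{-1}Z)$. These polynomials split,
with roots in $V$. Fix any finite set $W\subseteq V$ containing the roots of
$\chi_n$, and take $\Omega\coloneqq W^n$. Consider the product of fields
\[
\cK\coloneqq\bigoplus_{\bk\in\Omega}F(y_1,\dots,y_n)e(\bk),
\]
and let $\cO$ be the subring of elements whose components are all regular at $y=0$.
The group $\Sn$ acts on both rings by permuting the $y_a$ and the $e(\bk)$. It also
permutes the algebraically independent elements
\[
x_a\coloneqq\sum_{\bk\in\Omega}k_a(1-y_a)e(\bk).
\]

We introduce two sets of data, of \emph{type} $\tH$ and of \emph{type} $\tR$. Each
consists of a subring $\cP\subseteq\cO$, an element $c\in\cP$, a scalar $\kappa$, and
elements $\alpha_{ab},\beta_{ab}\in\cK$ for $a\neq b$. We indicate the type by a
superscript when needed.

\medskip\noindent\emph{Type $\tH$.} Take $\cP=F[x_1,\dots,x_n]$, $c=\chi(x_1)$,
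$\kappa=q-1$ and
\[
\beta_{ab}=\frac{(q-1)x_b}{x_b-x_a},\qquad
\alpha_{ab}=1+\beta_{ab}=\frac{qx_b-x_a}{x_b-x_a}.
\]
\noindent\emph{Type $\tR$.} Take $\cP=\bigoplus_{\bk}F[y_1,\dots,y_n]e(\bk)$,
$c=\sum_{\bk}y_1^{\Lambda_{k_1}}e(\bk)$, $\kappa=0$ and
\[
\beta_{ab}e(\bk)=\frac{[k_a=k_b]}{y_b-y_a}e(\bk),\qquad
\alpha_{ab}e(\bk)=\begin{cases}
(y_b-y_a)^{-1}e(\bk)&\text{if }k_a=k_b,\\
(y_a-y_b)e(\bk)&\text{if }k_a=qk_b,\\
e(\bk)&\text{otherwise.}
\end{cases}
\]

In both types, $\alpha_{ab}$ is a unit of $\cK$, and $\Sn$ acts on the $\alpha_{ab}$
and $\beta_{ab}$ by permuting the indices. For distinct $a,b,l$ we have
\begin{equation}\label{eq:YB}
\beta_{ab}+\beta_{ba}=\kappa,\qquad
\beta_{ab}\beta_{bl}=\beta_{al}(\beta_{ab}+\beta_{bl}-\kappa).
\end{equation}
The first equality is clear. In type $\tH$ the second follows from
\[
\beta_{ab}+\beta_{bl}-\kappa=\kappa x_b\Big(\frac1{x_b-x_a}+\frac1{x_l-x_b}\Big)
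=\frac{\kappa x_b(x_l-x_a)}{(x_b-x_a)(x_l-x_b)}.
\]
In type $\tR$ it is the same partial fraction identity on the components where
$k_a=k_b=k_l$, and both sides vanish on the others.

Next, put
\[
\rho_{ab}\coloneqq\alpha_{ab}\alpha_{ba}-\beta_{ab}\beta_{ba},\qquad
\varepsilon_a\coloneqq\beta_{a,a+2}(\rho_{a,a+1}-\rho_{a+1,a+2}),\qquad
\nabla_a(g)\coloneqq\beta_{a,a+1}(g-s_a(g)).
\]
In type $\tH$ we get $\rho_{ab}=q$ and $\varepsilon_a=0$. In type $\tR$ the
components of $\rho_{ab}$ and $\varepsilon_a$ are $\rho_{k_a,k_b}(y_a,y_b)$ and
$\varepsilon_a(\bk)$. So these elements lie in $\cP$. The map $\nabla_a$ preserves
$\cP$ and $\cO$. Indeed, on $\cP^\tH$ it is a polynomial multiple of a divided
difference. On a component with $k_a=k_{a+1}$ the same is true, and on the other
components $\beta_{a,a+1}$ is regular (and zero in type $\tR$). Finally,
\begin{equation}\label{eq:leibniz}
\nabla_a(gg')=\nabla_a(g)g'+s_a(g)\nabla_a(g').
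\end{equation}

\begin{definition}
For $\mathcal Q=\cP$ or $\mathcal Q=\cO$, let $\cA(\mathcal Q)$ be the $F$-algebra
generated by the algebra $\mathcal Q$ and by symbols $\tau_1,\dots,\tau_{n-1}$,
subject to $c=0$ and
\begin{subequations}\label{eq:rel}
\begin{align}
\tau_ag&=s_a(g)\tau_a+\nabla_a(g)\qquad(g\in\mathcal Q),\label{eq:r1}\\
\tau_a^2&=\kappa\tau_a+\rho_{a,a+1},\label{eq:r2}\\
\tau_a\tau_b&=\tau_b\tau_a\qquad(|a-b|>1),\label{eq:r3}\\
\tau_a\tau_{a+1}\tau_a&=\tau_{a+1}\tau_a\tau_{a+1}+\varepsilon_a.\label{eq:r4}
\end{align}
\end{subequations}
\end{definition}

\begin{lemma}\label{lem:identify}
In type $\tH$ we have $\cA(\cP)=\cH$, with $x_a=X_a$ and $\tau_a=T_a$. In type $\tR$ we
have $\cA(\cP)=\cR_\Omega$, with $\tau_a=\psi_a$.
\end{lemma}

\begin{proof}
By \eqref{eq:leibniz}, it is enough to impose \eqref{eq:r1} on generators of $\cP$.
In type $\tR$ we have $\nabla_a(e(\bk))=0$, and we recover exactly \eqref{eq:KLR}.

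In type $\tH$, relation \eqref{eq:r2} says that $q\tau_a^{-1}=\tau_a-q+1$. So
\eqref{eq:r1} for $x_a$ and \eqref{eq:r1} for $x_{a+1}$ are both equivalent to
$\tau_ax_a\tau_a=qx_{a+1}$. For the other $x_b$ it says that $\tau_ax_b=x_b\tau_a$.
By \eqref{eq:JM}, all the relations hold in $\cH$. Conversely, $x_1$ and the $\tau_a$
generate $\cA(\cP)$ and satisfy the relations of $\cH$, the one of length four being
$x_1x_2=x_2x_1$.
\end{proof}

The following lemma contains our only computation with braids. It takes place in the
skew group ring $\cK\rtimes\Sn$, in which $wg=w(g)w$.

\begin{lemma}\label{lem:model}
In either type, the elements $\theta_a\coloneqq s_a\alpha_{a,a+1}+\beta_{a,a+1}$ of
$\cK\rtimes\Sn$ satisfy \eqref{eq:rel}.
\end{lemma}

\begin{proof}
Put $\varphi_a\coloneqq s_a\alpha_{a,a+1}$, so that $\varphi_ag=s_a(g)\varphi_a$ and
$\varphi_a^2=\alpha_{a,a+1}\alpha_{a+1,a}$. Relations \eqref{eq:r1} and \eqref{eq:r3}
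are immediate. For the other two, write $1,2,3$ for $a,a+1,a+2$. We have
\[
\theta_1^2=\alpha_{12}\alpha_{21}+(\beta_{12}+\beta_{21})\varphi_1+\beta_{12}^2
=\kappa\theta_1+\rho_{12}.
\]
Expanding the triple products gives
\begin{align*}
\theta_1\theta_2\theta_1={}&\varphi_1\varphi_2\varphi_1+\beta_{23}\varphi_1\varphi_2
+\beta_{12}\varphi_2\varphi_1\\
&+(\beta_{13}\beta_{21}+\beta_{12}\beta_{23})\varphi_1+\beta_{12}\beta_{13}\varphi_2
+\beta_{13}\alpha_{12}\alpha_{21}+\beta_{12}^2\beta_{23},\\
\theta_2\theta_1\theta_2={}&\varphi_2\varphi_1\varphi_2+\beta_{23}\varphi_1\varphi_2
+\beta_{12}\varphi_2\varphi_1\\
&+\beta_{13}\beta_{23}\varphi_1+(\beta_{13}\beta_{32}+\beta_{12}\beta_{23})\varphi_2
+\beta_{13}\alpha_{23}\alpha_{32}+\beta_{12}\beta_{23}^2.
\end{align*}
Both leading terms equal $s_1s_2s_1\alpha_{12}\alpha_{13}\alpha_{23}$. The coefficients
of $\varphi_1$ agree by \eqref{eq:YB}, and so do those of $\varphi_2$. Again by
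\eqref{eq:YB}, we have
$\beta_{12}\beta_{23}(\beta_{12}-\beta_{23})
=\beta_{13}(\beta_{23}\beta_{32}-\beta_{12}\beta_{21})$. So the difference of the two
products is $\beta_{13}(\rho_{12}-\rho_{23})=\varepsilon_1$.
\end{proof}

\subsection{Enlarging the coefficients}

We first treat together the usual statements on the eigenvalues of the $X_a$ and on
the nilpotency of the $y_a$ (compare \cite[Lemma 2.1]{BrKl}).

\begin{lemma}\label{lem:finite}
In $\cA(\cP)$ we have, for all $a$, the equality $\chi_n(x_a)=0$ in type $\tH$, and
$y_a^N=0$ in type $\tR$, where $N\coloneqq5^{n-1}r$.
\end{lemma}

\begin{proof}
Let $\xi$ stand for $x$ in type $\tH$ and for $y$ in type $\tR$. Suppose that
$\pi(\xi_a)=0$ in $\cA(\cP)$ for some $\pi\in F[Z]$. Consider the elements
$G\coloneqq\pi(\xi_{a+1})$, $\delta\coloneqq\xi_{a+1}-\xi_a$ and
$\mu\coloneqq\delta\beta_{a,a+1}$ of $\cP$. Relation \eqref{eq:r1} for $g=\pi(\xi_a)$,
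multiplied on the left by $\delta$, gives $\delta G\tau_a=\mu G$. Hence
$\delta^2G\tau_a^2=\mu^2G$. Comparing with \eqref{eq:r2}, we obtain
\[
DG=0,\qquad\text{where}\qquad
D\coloneqq\delta^2\rho_{a,a+1}+\kappa\delta\mu-\mu^2
=\delta^2\alpha_{a,a+1}\alpha_{a+1,a}\in\cP.
\]

In type $\tH$ we have $D=(qx_{a+1}-x_a)(x_{a+1}-qx_a)$. Since $\pi(x_a)=0$, the
elements $\pi(qx_{a+1})$ and $\pi(q^{-1}x_{a+1})$ are multiples of these two factors.
So $\pi(x_{a+1})\pi(qx_{a+1})\pi(q^{-1}x_{a+1})=0$. By induction $\chi_a(x_a)=0$, and
$\chi_a$ divides $\chi_n$.

In type $\tR$ the element $D$ divides $\delta^4$, and $G=G-\pi(y_a)$ is a multiple of
$\delta$. So $G^5=0$, and we conclude by induction from $y_1^r=0$.
\end{proof}

\begin{proposition}\label{prop:enlarge}
In either type, the natural map $\cA(\cP)\to\cA(\cO)$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $\fa$ be the ideal of $\cP$ generated by the $\chi_n(x_a)$ in type $\tH$, and by
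the $y_a^N$ in type $\tR$. It is $\Sn$-stable, has finite codimension, and vanishes in
$\cA(\cP)$. The components $\cO e(\bk)$ are the localisations of $\cP$ at distinct
maximal ideals, which include all those containing $\fa$. The Chinese remainder theorem
therefore gives
\[
\cP/\fa^j\simeq\cO/\fa^j\cO\qquad(j=1,2).
\]
By the case $j=1$, the map $\cP\to\cA(\cP)$ extends to a homomorphism
$\cO\to\cA(\cP)$ that kills $\fa\cO$. For $g\in\fa^2\cO$, the elements $g$, $s_a(g)$
and $\nabla_a(g)$ lie in $\fa\cO$ by \eqref{eq:leibniz}, so \eqref{eq:r1} holds
trivially. As $\cO=\cP+\fa^2\cO$, it holds for all $g\in\cO$. We thus get a left
inverse $\cA(\cO)\to\cA(\cP)$ of the natural map. The natural map is onto, because
$\cO=\cP+\fa\cO$ and $\fa$ vanishes in $\cA(\cO)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:BK}}

\begin{lemma}\label{lem:transfer}
Fix a type and two indices $a,b$. Let $E$ be a formal sum of products of
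$\tau_a$, $\tau_b$ and elements of $\cO$. If $E$ vanishes in $\cK\rtimes\Sn$ when each
$\tau$ is replaced by the corresponding $\theta$, then $E$ vanishes in $\cA(\cO)$.
\end{lemma}

\begin{proof}
Modulo shorter words, \eqref{eq:r1} moves coefficients to the left and \eqref{eq:r2}
removes words containing a square. Likewise \eqref{eq:r4} replaces $\tau_b\tau_a\tau_b$
by $\tau_a\tau_b\tau_a$ if $|a-b|=1$; in an alternating word of length at least four,
this creates a square. So \eqref{eq:rel} rewrites $E$ as a left $\cO$-linear combination
of
\[
1,\quad\tau_a,\quad\tau_b,\quad\tau_a\tau_b,\quad\tau_b\tau_a,\quad\tau_a\tau_b\tau_a.
\]
If $|a-b|>1$, the first four words suffice by \eqref{eq:r3}, and if $a=b$ the first two
suffice. By Lemma~\ref{lem:model}, the same rewriting is valid in $\cK\rtimes\Sn$. There,
each of these words is a unit of $\cK$ times the corresponding permutation, plus terms
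involving shorter permutations. The permutations are distinct, so the words are left
$\cK$-linearly independent. Hence all the coefficients are zero.
\end{proof}

We now compare the two types. Define elements of $\cK$ by
\[
Q_a\coloneqq\alpha^\tH_{a,a+1}/\alpha^\tR_{a,a+1},\qquad
P_a\coloneqq\beta^\tR_{a,a+1}Q_a-\beta^\tH_{a,a+1},
\]
so that
\begin{equation}\label{eq:change}
\theta_a^\tH=\theta_a^\tR Q_a-P_a.
\end{equation}
We claim that $P_a\in\cO$ and $Q_a\in\cO^\times$, with the components given in
\eqref{eq:PQ}. Let us compute on the component $\bk$, with $b=a+1$.
\begin{itemize}
\item If $k_a=k_b$, then $\alpha^\tH_{ab}=(1-q+qy_b-y_a)/(y_b-y_a)$. So
$Q_a=1-q+qy_b-y_a$, which is a unit, and $P_a=\alpha_{ab}^\tH-\beta_{ab}^\tH=1$.
\item If $k_a\neq k_b$, then $x_b-x_a$ is a unit. So $P_a=-\beta_{ab}^\tH$ is regular and
$\alpha^\tH_{ab}=1-P_a$. If $k_a\neq qk_b$, then $Q_a=\alpha_{ab}^\tH$ is a unit. If
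$k_a=qk_b$, then $qx_b-x_a=k_a(y_a-y_b)$, so $Q_a=k_a/(x_b-x_a)$ is again a unit.
\end{itemize}
Moreover $c^\tH\in c^\tR\cO^\times$: on the component $\bk$, the element $x_1-v$ is a
unit for $v\neq k_1$, and equals $-k_1y_1$ for $v=k_1$.

By Lemma~\ref{lem:identify} and Proposition~\ref{prop:enlarge}, we have
$\cH=\cA^\tH(\cO)$ and $\cR_\Omega=\cA^\tR(\cO)$. Each relation in \eqref{eq:rel}
involves at most two of the $\tau_a$. So Lemma~\ref{lem:model}, equality
\eqref{eq:change} and Lemma~\ref{lem:transfer} show that:
\begin{itemize}
\item the elements $\psi_aQ_a-P_a$ of $\cR_\Omega$ satisfy the relations of type $\tH$;
\item the elements $(T_a+P_a)Q_a^{-1}$ of $\cH$ satisfy the relations of type $\tR$.
\end{itemize}
We obtain homomorphisms $f:\cH\to\cR_\Omega$ and $f':\cR_\Omega\to\cH$ that are the
identity on $\cO$ and satisfy
\[
f(T_a)=\psi_aQ_a-P_a,\qquad f'(\psi_a)=(T_a+P_a)Q_a^{-1}.
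\]
They are visibly inverse to each other.

It remains to see that $\cR_\Omega=\cR$. We have $\chi_n(x_a)=f(\chi_n(X_a))=0$ in
$\cR_\Omega$, and $\chi_n(x_a)e(\bk)$ is invertible in $\cO e(\bk)$ unless
$\chi_n(k_a)=0$. So $e(\bk)=0$ in $\cR_\Omega$ unless every $k_a$ is a root of $\chi_n$.
This holds for arbitrarily large $W$, so the orbits outside $\Omega$ contribute nothing
to $\cR$. Together with Lemma~\ref{lem:finite}, this proves the theorem.\qed

\begin{remark}\label{rem:sign}
In the case $\lambda=q$ of \eqref{eq:PQ}, the denominator printed in
\cite[Lemma 4.1]{Ro} is $y_{a+1}-y_a$. That sign belongs to the opposite orientation of
$\Gamma$. It amounts to replacing $y_a-y_b$ by $y_b-y_a$ in the definition of
$\alpha_{ab}^\tR$, which turns $\rho_{v,v'}(y,y')$ into $\rho_{v,v'}(y',y)$. All our
arguments apply unchanged to this variant. For $q=-1$ the two orientations coincide and
both signs are valid.
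\end{remark}

\section{A presentation for \texorpdfstring{$\cH_{p,n}$}{Hpn}}
\label{sec:main}

\begin{theorem}[Main theorem]\label{thm:main}
The isomorphism $f$ of Theorem~\ref{thm:BK} satisfies
$\sigma^{-1}\circ f=f\circ\widetilde\sigma$.
\end{theorem}

\begin{proof}
The functions \eqref{eq:PQ} depend on $\bk$ only through $k_a/k_{a+1}$, so $\sigma$ fixes
$f(T_a)$. On the remaining generator,
\[
\sigma^{-1}(f(S))=\sum_{\bk}k_1(1-y_1)e(\zeta^{-1}\bk)=\zeta f(S)
=f(\widetilde\sigma(S)).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:main}
The map $f\circ\phi$ identifies $\cH_{p,n}$ with the graded subalgebra $\cR^\sigma$ of
$\cR$. Consequently
\[
\cH_{p,n}\simeq\bigoplus_\Omega\cB_\Omega,
\]
where $\Omega$ runs over the orbits of $\Sn\times\langle\zeta\rangle$ on $V^n$, and almost
all summands are zero. Here $\cB_\Omega$ is presented by the generators $e(\gamma)$,
$y_a$, $\psi_a$, for $\gamma\in\Omega/\langle\zeta\rangle$, and the cyclotomic quiver
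Hecke relations.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:ariki} and~\ref{thm:main}, we have
$\cH_{p,n}\simeq\cH^{\widetilde\sigma}\simeq\cR^\sigma=\bigoplus_\Omega\cR_\Omega^\sigma$.
This subalgebra is graded since $\sigma$ is homogeneous. Now apply
Theorem~\ref{thm:fixed}.
\end{proof}

\appendix

\section{About Theorem~\ref{thm:ariki}}
\label{sec:app}

We recover $\cH$ from $\cH_{p,n}$ by adjoining a $p$th root of $s$. The elements $u_j$
below are the braid group generators used by Corran, Lee and Lee \cite{CLL}. For $n=2$,
everything involving $t_2$ is to be omitted.

\subsection{Rewriting two relations}

Let $s,t_1',t_1,t_2$ be invertible elements of an algebra, and let $z=t_1't_1$. Put
$u_0\coloneqq t_1$ and $u_{j+1}\coloneqq zu_j^{-1}$. Then
\[
u_1=t_1',\qquad u_{j+1}u_j=z,\qquad u_{j+2}=zu_jz^{-1}.
\]
Let $\pi_j\coloneqq t_1't_1t_1'\cdots$, with $j$ factors. Since $\pi_{j+2}=z\pi_j$,
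induction gives $\pi_j=u_j\pi_{j-1}$. Relation (v) reads $s\pi_p=t_1s\pi_{p-1}$, so
\begin{equation}\label{eq:v}
\text{(v)}\iff s^{-1}u_0s=u_p.
\end{equation}

Say that $u$ \emph{braids} if $ut_2u=t_2ut_2$, and put $w\coloneqq t_2zt_2$. Relation
(iv) says that $wz=zw$. If $u_j$ braids, then
\[
wu_j=(t_2u_{j+1}t_2)u_jt_2,\qquad u_{j+1}w=(u_{j+1}t_2u_{j+1})u_jt_2,
\]
so $u_{j+1}$ braids if and only if $wu_jw^{-1}=u_{j+1}$. Suppose that $u_0$ and $u_1$
braid. Then $wzw^{-1}=(wu_1w^{-1})u_1$, while $z=u_2u_1$. Hence, in that case,
\begin{equation}\label{eq:iv}
\text{(iv)}\iff u_2\text{ braids}.
\end{equation}

\subsection{Proof of the theorem}

All the generators of $\cH$ and $\cH_{p,n}$ are invertible. In $\cH$, the element
$z=S^{-1}T_1ST_1$ commutes with $S$, so $u_j=S^{-j}T_1S^j$. Relations (i)--(iii) are
clear, and (iv), (v) follow from \eqref{eq:iv} and \eqref{eq:v}. So $\phi$ is a well-defined
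homomorphism, and its image is fixed by $\widetilde\sigma$.

In $\cH_{p,n}$, relation (iii) and \eqref{eq:v} give $s^{-1}u_js=u_{j+p}$ for all $j$.
Replace $(t_1,t_1')$ by $(u_1,u_2)$, keeping the other generators. This leaves $z$
unchanged and turns $u_j$ into $u_{j+1}$. It preserves (i) and (ii), since
$u_2=zt_1z^{-1}$ braids by \eqref{eq:iv} and commutes with $t_3,\dots,t_{n-1}$. It clearly
preserves (iii) and (iv), and it preserves (v) by \eqref{eq:v}. We get an endomorphism
$\vartheta$ of $\cH_{p,n}$ with $\vartheta(s)=s$ and $\vartheta^p(h)=s^{-1}hs$. In
particular $\vartheta$ is an automorphism.

Form the skew polynomial ring over $\cH_{p,n}$ in a variable $Y$ with
$hY=Y\vartheta(h)$. The element $s^{-1}Y^p$ is central, so the quotient by $s^{-1}Y^p-1$ is
\[
\mathcal C=\bigoplus_{j=0}^{p-1}Y^j\cH_{p,n}.
\]
In $\mathcal C$ we have $\chi(Y)=\overline\chi(s)=0$, and $Y$ commutes with
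$t_2,\dots,t_{n-1}$ and with $z=Y^{-1}t_1Yt_1$. So $S\mapsto Y$, $T_a\mapsto t_a$ defines a
homomorphism $\cH\to\mathcal C$. It is onto, as $s=Y^p$ and $t_1'=Y^{-1}t_1Y$. It has a left
inverse, obtained by extending $\phi$ by $Y\mapsto S$. Hence $\phi$ is injective and
$\cH=\bigoplus_{j=0}^{p-1}S^j\phi(\cH_{p,n})$. As $\widetilde\sigma$ acts on the $j$th
summand by $\zeta^j$, its fixed points form the summand $\phi(\cH_{p,n})$.\qed

\end{document}
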